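\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{An elementary proof of Osserman's finite shrinking lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman's general finite shrinking lemma concerns holomorphic maps, taking
center to center, from a circularly symmetric geodesic disk into a geodesic
disk of no larger radius and no larger curvature. It asserts that no distance
to the center is increased. We give a short proof by calculus alone, without
potential theory or the maximum principle: the Cauchy--Riemann equations in
polar coordinates reduce the lemma to the vanishing of a bounded convex
function of one variable. The same argument covers arbitrary radii. We also
note a borderline case in which the original statement is false.
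\end{abstract}

\thanks{The theorems and the auxiliary function $u$ below are due to Osserman
\cite{O1}, who credits the underlying method to Ros \cite[Lemma 6]{R}.}

\maketitle

It will be useful to recall first where the shrinking lemma stands among the
descendants of the Schwarz Lemma; a fuller history is in \cite{O2}.

\begin{lemma}[The Schwarz Lemma]
A holomorphic map $f$ of $|z|<R_1$ into $|w|<R_2$ with $f(0)=0$ satisfies
$|f(z)|\le (R_2/R_1)|z|$.
\end{lemma}

Pick \cite{P} read this as a statement about hyperbolic distance, and Ahlfors
\cite{A} found that an upper bound for the curvature of the target is all that
matters.

\begin{lemma}[Schwarz--Pick--Ahlfors Lemma]
A holomorphic map from the hyperbolic plane to a surface of Gauss curvature at
most $-1$ increases the length of no curve.
\end{lemma}

Neither lemma will be used in our proof. In Ahlfors' result, and in later ones
such as Yau's \cite{Y}, the domain is complete. Osserman \cite{O1} returned to
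the setting of Schwarz, where the domain is a disk that need not be complete
and only distances from the center are compared. Related estimates have since
been obtained by Liu \cite{L}, for holomorphic functions under a curvature
bound on the domain, and by Kalaj \cite{K}, for harmonic maps into geodesic
disks. We know of no proof of Osserman's theorem other than his own.

\medskip
{\bf Notation:} All metrics are smooth. A \emph{geodesic disk} is the image of
an open disk about the origin of a tangent plane, of finite or infinite radius,
on which the exponential map is a diffeomorphism. We consider two oriented
geodesic disks, $\hat D$ of radius $\rho_1$ and $D$ of radius $\rho_2$, the
first of them circularly symmetric. In positively oriented geodesic polar
coordinates their metrics are
\[
d\hat s^2=d\hat\rho^2+\hat G(\hat\rho)^2\,d\hat\theta^2,
\qquad
ds^2=d\rho^2+G(\rho,\theta)^2\,d\theta^2 ,
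\]
so that $\hat\rho$ and $\rho$ are the distances to the centers. The
coefficients are positive away from the centers, and are related to the Gauss
curvatures $\hat K$ and $K$ by Gauss's formulas
\begin{equation}\label{gauss}
\begin{aligned}
\hat G''&=-\hat K\hat G, &\quad \hat G(0)&=0, &\quad \hat G'(0)&=1,\\
G_{\rho\rho}&=-KG, & G(0,\theta)&=0, & G_\rho(0,\theta)&=1 .
\end{aligned}
\end{equation}
A smooth map is \emph{holomorphic} if its differential commutes with rotation
through a right angle. It may have critical points and need not be injective.

\medskip
Osserman's proof runs as follows. He represents $\hat D$ conformally in the
plane, and applies the Riemannian comparison lemma to the Laplace--Beltrami
operators of the two metrics to obtain a subharmonic function on $D$. He pulls
this function back and subtracts $\log|z|$. He extends the result $u$
subharmonically across the preimages of the center of $D$, and then across the
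origin by means of an expansion in isothermal coordinates on the target.
Finally he applies the maximum principle.

We keep the function $u$, but dispense with the Laplace--Beltrami operators,
the isothermal coordinates on the target, both extensions and the maximum
principle. The comparison lemma is replaced by the one-line identity of Sturm
that underlies it. The sign of $u_{xx}+u_{yy}$ then comes directly from the
Cauchy--Riemann equations. After that we look only at the circular means of
$\max(u,0)^3$. This function vanishes near the points where $u=-\infty$, and
at the origin all we need of it is an upper bound. The convexity of circular
means is a classical idea, due to Hardy \cite{H} and F.~Riesz \cite{Ri}, and
its use through a differential inequality is in the manner of Carleman
\cite{C}. What we need of it is proved below.

\begin{theorem}[General Finite Shrinking Lemma]\label{one}
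Suppose that $\rho_2\le\rho_1$ and that
\begin{equation}\label{curv}
K(\rho,\theta)\le\hat K(\rho)\qquad\text{for }0<\rho<\rho_2
\text{ and all }\theta .
\end{equation}
If $\rho_2=\rho_1$, suppose also that $\int dt/\hat G(t)$ converges at
$\rho_1$. Then every holomorphic map $f\colon\hat D\to D$ that takes center to
center satisfies
\begin{equation}\label{shrink}
\rho(f(P))\le\hat\rho(P)\qquad\text{for all }P\in\hat D .
\end{equation}
\end{theorem}

The proviso for $\rho_2=\rho_1$ says that $\hat D$ is conformally a disk
rather than the plane. It is not stated in \cite{O1}, but the theorem is false
without it; see Remark 1.

\begin{proof}
The function
\[
\psi(t)=\int_{\rho_2}^{t}\frac{d\tau}{\hat G(\tau)}
\]
is strictly increasing, and it maps $(0,\rho_2)$ onto $(-\infty,0)$ because
$\hat G(t)\sim t$ at $0$. Set $\psi(0)=-\infty$. In the coordinates
$x=\psi(\hat\rho)$, $y=\hat\theta$ we have
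$d\hat s^2=\hat G^2(dx^2+dy^2)$, and the region $0<\hat\rho<\rho_2$ becomes
the half-cylinder
\[
C=\{x<0,\ y\in\mathbb R/2\pi\mathbb Z\}.
\]
Outside $C$ the inequality \eqref{shrink} is trivial. On $C$, write
$\rho,\theta$ for the polar coordinates of $f(x,y)$ and put
\[
u=\psi(\rho)-x .
\]
This function is continuous with values in $[-\infty,\infty)$, and smooth
where it is finite. We must show that $u\le0$.

First, \emph{$u$ is bounded above.} Since $\rho<\rho_2$, we have
\begin{equation}\label{edge}
u\le -x .
\end{equation}
Near the center $f$ is Lipschitz, so $\rho\le L\hat\rho$ for some $L>1$. As
$\hat G(t)\ge t/2$ for small $t$, it follows that
$\psi(\rho)-\psi(\hat\rho)\le\int_{\hat\rho}^{L\hat\rho}2\,dt/t=2\log L$
there. This bounds $u$ near $x=-\infty$, and \eqref{edge} bounds it on the
rest of $C$.

Next, \emph{$u_{xx}+u_{yy}\ge0$ wherever $u$ is finite.} Let
$a(\rho,\theta)=G(\rho,\theta)/\hat G(\rho)$. By \eqref{gauss} and
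\eqref{curv}, the quantity $\hat G^2a_\rho=\hat GG_\rho-\hat G'G$ vanishes at
$\rho=0$ and has $\rho$-derivative $(\hat K-K)G\hat G\ge0$. Hence
$a_\rho\ge0$. In the orthonormal polar frame of $D$, the vectors $f_x$ and
$f_y$ have components $(\rho_x,G\theta_x)$ and $(\rho_y,G\theta_y)$, so the
Cauchy--Riemann equations are $\rho_x=G\theta_y$, $\rho_y=-G\theta_x$.
Dividing by $\hat G(\rho)$ gives
\[
u_x+1=a\,\theta_y,\qquad u_y=-a\,\theta_x .
\]
When we differentiate and add, the terms containing $\theta_{xy}$ or
$a_\theta$ cancel, leaving
\[
u_{xx}+u_{yy}=a_\rho(\rho_x\theta_y-\rho_y\theta_x)
=a_\rho\,G\,(\theta_x^2+\theta_y^2)\ge0 .
\]

Finally, let $w=\max(u,0)^3$. It vanishes near every point where $u=-\infty$,
so it is of class $C^2$ on all of $C$. Its Laplacian $w_{xx}+w_{yy}$ is zero
where $u\le0$, and elsewhere equals
$3u^2(u_{xx}+u_{yy})+6u(u_x^2+u_y^2)\ge0$. By periodicity in $y$, the function
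\[
I(x)=\int_0^{2\pi}w\,dy
\qquad\text{satisfies}\qquad
I''(x)=\int_0^{2\pi}(w_{xx}+w_{yy})\,dy\ge0 .
\]
A bounded convex function on $(-\infty,0)$ is nondecreasing, since a negative
slope anywhere would force it to $+\infty$ as $x\to-\infty$. Thus $I$ is
nonnegative and nondecreasing, while \eqref{edge} gives
$I(x)\le2\pi|x|^3\to0$ as $x\to0$. Therefore $I\equiv0$, that is, $u\le0$.
\end{proof}

\begin{remarks}
1. Suppose that $\int dt/\hat G$ diverges at $\rho_1$. Then $z=e^{x+iy}$ maps
$\hat D$ conformally onto the whole plane. With $D=\hat D$, the map
$f(z)=2z$ satisfies every other hypothesis of Theorem~\ref{one} and violates
\eqref{shrink}. The unit sphere minus a point, a geodesic disk of radius
$\pi$, is an example. This is the case $R=\infty$, $\rho_2=\rho_1$ of
\cite{O1}, in which the last step of the proof there involves the quotient
$\infty/\infty$.

Nothing of substance is lost by excluding this case. By uniformization, either
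$D$ is conformally a disk, and every $f$ is constant by Liouville's theorem,
or $D$ is conformally the plane, and a large dilation violates \eqref{shrink}.

2. For $\hat G(t)=\sinh t$ the proviso holds even when
$\rho_1=\rho_2=\infty$. By the Cartan--Hadamard theorem, a complete simply
connected surface with $K\le-1$ is a geodesic disk of infinite radius about
each of its points. For such targets, Theorem~\ref{one} therefore gives the
Schwarz--Pick--Ahlfors Lemma at once.
\end{remarks}

Osserman also gives a sharper inequality, valid for unequal radii. To state
it, let $H$ be the exponential of a primitive of $1/\hat G$, extended to the
endpoints of its interval by taking limits. Up to a constant factor,
$H(\hat\rho)$ is the modulus $|z|$ of the conformal coordinate on $\hat D$.

\begin{theorem}[More General Finite Shrinking Lemma]\label{two}
Let $\rho_1$ and $\rho_2$ be arbitrary. If $\rho_2>\rho_1$, assume that
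$\hat D$ extends to a concentric, circularly symmetric geodesic disk of radius
$\rho_2$. Suppose that \eqref{curv} holds and that $H(\rho_2)<\infty$. Then
every holomorphic map $f\colon\hat D\to D$ that takes center to center
satisfies
\begin{equation}\label{general}
H\bigl(\rho(f(P))\bigr)\le\frac{H(\rho_2)}{H(\rho_1)}\,H\bigl(\hat\rho(P)\bigr)
\qquad\text{for all }P\in\hat D .
\end{equation}
In particular, $f$ is constant if $H(\rho_1)=\infty$.
\end{theorem}

\begin{proof}
Here $\psi=\log\bigl(H/H(\rho_2)\bigr)$. Fix a real number $b<\psi(\rho_1)$
and use $x=\psi(\hat\rho)-b$ in place of $x=\psi(\hat\rho)$. The half-cylinder
$x<0$ again lies in $\hat D$, and $u=\psi(\rho)-x$ again satisfies
\eqref{edge}. Since $u$ has changed only by a constant, the three steps above
apply as they stand. They give $\psi(\rho)\le\psi(\hat\rho)-b$ wherever
$\psi(\hat\rho)<b$. Now let $b$ increase to $\psi(\rho_1)$ and exponentiate.
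\end{proof}

\begin{remark}
Applying $H^{-1}$ to \eqref{general} gives Theorem 2 of \cite{O1}. The
condition $H(\rho_2)<\infty$ is automatic when $\rho_2<\rho_1$, and if it
fails when $\rho_2>\rho_1$, the bound is vacuous. For the euclidean disk we
may take $H(t)=t$, and \eqref{general} becomes
$\rho(f(z))\le(\rho_2/\rho_1)|z|$ for targets with $K\le0$. This is the
extension of the Schwarz Lemma that Osserman attributes, in a slightly less
general form, to Ros.
\end{remark}

\begin{thebibliography}{O2}

\bibitem[A]{A} Ahlfors, L.V. ``An extension of Schwarz's lemma.''
{\em Trans. Amer. Math. Soc.} {\bf 43} (1938) 359--364.

\bibitem[C]{C} Carleman, T. ``Sur une in\'egalit\'e diff\'erentielle dans la
th\'eorie des fonctions analytiques.'' {\em C. R. Acad. Sci. Paris}
{\bf 196} (1933) 995--997.

\bibitem[H]{H} Hardy, G.H. ``The mean value of the modulus of an analytic
function.'' {\em Proc. London Math. Soc.} (2) {\bf 14} (1915) 269--277.

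\bibitem[K]{K} Kalaj, D. ``Gaussian curvature of minimal graphs in
$M\times\mathbb R$.'' arXiv:2207.04769.

\bibitem[L]{L} Liu, G. ``Three circle theorems on K\"ahler manifolds and
applications.'' arXiv:1308.0710.

\bibitem[O1]{O1} Osserman, R. ``A new variant of the Schwarz--Pick--Ahlfors
Lemma.'' {\em Manuscripta Math.} {\bf 100} (1999) 123--129. Our references are
to the version arXiv:math/9803158.

\bibitem[O2]{O2} Osserman, R. ``From Schwarz to Pick to Ahlfors and beyond.''
{\em Notices Amer. Math. Soc.} {\bf 46} (1999) 868--873.

\bibitem[P]{P} Pick, G. ``\"Uber eine Eigenschaft der konformen Abbildung
kreisf\"ormiger Bereiche.'' {\em Math. Annalen} {\bf 77} (1916) 1--6.

\bibitem[Ri]{Ri} Riesz, F. ``Sur les fonctions subharmoniques et leur rapport
\`a la th\'eorie du potentiel.'' {\em Acta Math.} {\bf 48} (1926) 329--343.

\bibitem[R]{R} Ros, A. ``The Gauss map of minimal surfaces.'' (Preprint, as
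cited in \cite{O1}.)

\bibitem[Y]{Y} Yau, S.-T. ``Remarks on conformal transformations.''
{\em J. Differential Geometry} {\bf 8} (1973) 369--381.

\end{thebibliography}
\end{document}
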